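# The active bijection for fourientations of oriented matroid perspectives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Backman, Hopkins and Traldi proved a 12-variable expansion of the Tutte polynomial of a graph as a sum over fourientations. They left open its extension to oriented matroids and their perspectives, and four of their statistics were defined only through a recursion with arbitrary tie-breaking. We prove the expansion for every oriented matroid perspective, where it gives the full three-variable Las Vergnas polynomial. We also show that it characterizes perspectives among pairs of oriented matroids. The proof introduces the active partition of a fourientation and constructs a bijection that preserves it. For a single oriented matroid, in particular for a graph, the bijection needs no tie-breaking, and all twelve statistics can be read from one basis specified by sign conditions. This extends the Gioan–Las Vergnas active bijection from orientations to fourientations.

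## 1. Introduction

### 1.1 Definitions

Let $E=\{1,\dots,n\}$. For $S\subseteq E$ write $S_{>e}=\{f\in S:f>e\}$, and similarly $S_{<e}$ and $S_{\ge e}$. The support of a sign vector $X$ is $\underline X$, and $\min X$ means $\min\underline X$.

An *oriented matroid perspective* $M\to N$ is a pair of oriented matroids on $E$ such that every vector of $M$ is a vector of $N$. A graph with a reference orientation gives an example with $M=N$. The *Las Vergnas polynomial* is
$$T_{M\to N}(\xi,\eta,\zeta)=\sum_{S\subseteq E}(\xi-1)^{r(N)-r_N(S)}(\eta-1)^{|S|-r_M(S)}\zeta^{\,r(M)-r_M(S)-r(N)+r_N(S)}.$$
For $M=N$ it is the Tutte polynomial $T_M(\xi,\eta)$.

The *cycle active* and *cut active* elements of a subset $S$ are, respectively,
$$\hat L(S)=\{e: e\in \mathrm{cl}_M(S_{>e})\},$$
$$\hat I(S)=\{e:e\in \mathrm{cl}_{N^*}((E\setminus S)_{>e})\}=\{e:e\notin \mathrm{cl}_N(E_{<e}\cup S_{>e})\}.$$

A *fourientation* is a map $O:E\to\{+,-,u,b\}$, where $u$ means unoriented and $b$ means bioriented. Its fibres are $O^+,O^-,O^u,O^b$, and $O^o=O^+\cup O^-$.

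- A *potential vector* of $O$ is a vector $X$ of $M$ that vanishes on $O^u$ and has $X_e\in\{0,O_e\}$ for $e\in O^o$.
- A *potential covector* of $O$ is a covector $Y$ of $N$ that vanishes on $O^b$ and has $Y_e\in\{0,O_e\}$ for $e\in O^o$.

As in [BHT], fix arbitrary signs $\sigma_u,\sigma_b:E\to\{+,-\}$. Define $\tau=\tau(O)\in\{+,-\}^E$ to be $O_e$ on $O^o$, $\sigma_u(e)$ on $O^u$, and $-\sigma_b(e)$ on $O^b$. Put
$$\mathcal L(O)=\{e:\text{some potential vector }X\text{ has }\min X=e,\ X_e=\tau_e\},$$
$$\mathcal I(O)=\{e:\text{some potential covector }Y\text{ has }\min Y=e,\ Y_e=\tau_e\}.$$
Using only circuits and cocircuits gives the same sets. For graphs they are the sets $L^o\cup L^b$ and $I^o\cup I^u$ of [BHT, Definition 3.2].

### 1.2 The best previous results

**Fourientations.** Backman, Hopkins and Traldi [BHT, Theorems 1.1 and 3.6], building on [BH], proved parts (a)–(c) and formula (1) of Theorem 1 below for graphs. Their map is defined by deletion and contraction, and it does not respect active partitions even on orientations [BHT, Remark 4.5]. They note the lack of direct descriptions of $I^b$, $L^u$, $O^o\cap\varphi(O)$ and $O^o\setminus\varphi(O)$ (Remarks 4.3 and 5.2). They pose the extension to oriented matroids and perspectives as an open problem (Remark 5.7). Bernardi and Fang [BF] recently proved further equidistribution results for fourientations of graphs.

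**Perspectives.** Las Vergnas expanded $T_{M\to N}$ over subsets [LV13], extending Gordon and Traldi [GT]. He expanded the specialization $\zeta=1$ over orientations [LV84, LV12]. Gioan [Gi] defined active partitions for orientations of perspectives, and described the corresponding bijection as work in progress.

**Bijections.** For orientations of a single oriented matroid, Gioan and Las Vergnas constructed the *active bijection*, which preserves activities and active partitions [GL1, GL2].

### 1.3 New results

The main new object is the active partition of a fourientation. For $1\le t\le n+1$ let
$$F_t=(O^b)_{\ge t}\cup\bigcup\{\underline X: X\text{ a potential vector},\ \underline X\subseteq E_{\ge t}\},$$
$$F^*_t=(O^u)_{\ge t}\cup\bigcup\{\underline Y: Y\text{ a potential covector},\ \underline Y\subseteq E_{\ge t}\}.$$
A potential vector and a potential covector agree wherever both are nonzero. By orthogonality their supports are therefore disjoint, so $F_1\cap F_1^*=\varnothing$. Define
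$$\lambda_O(e)=\begin{cases}-t&e\in F_t\setminus F_{t+1},\\ \ \ t&e\in F^*_t\setminus F^*_{t+1},\\ \ \ 0&\text{otherwise.}\end{cases}$$
The nonempty fibres of $\lambda_O$ are the *parts* of the *active partition* of $O$. For orientations this is the partition of [GL2, Gi]. The new feature is that every unoriented or bioriented element starts a part of its own, whether or not it is active.

For a pair of subsets $S,A\subseteq E$ we define $\lambda=\lambda_{S,A}$ using only the underlying matroids, treating $e=1,\dots,n$ in turn. If $e\notin A$, put $\lambda(e)=-e$ when $e\in S$ and $\lambda(e)=e$ when $e\notin S$. If $e\in A$, consider for $1\le t\le e$ the conditions
$$e\in\mathrm{cl}_M\big(\{f<e:\lambda(f)\le -t\}\cup S_{>e}\big),\tag{$C_t$}$$
$$e\in\mathrm{cl}_{N^*}\big(\{f<e:\lambda(f)\ge t\}\cup (E\setminus S)_{>e}\big).\tag{$C_t^*$}$$
If some $(C_t)$ holds, put $\lambda(e)=-t$ for the largest such $t$. Otherwise, if some $(C^*_t)$ holds, put $\lambda(e)=t$ for the largest such $t$. Otherwise put $\lambda(e)=0$.

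Abbreviate
$$\alpha=k_1+m,\qquad \gamma=k_1x+k_2w+m\hat x+l\hat w,$$
$$\beta=k_2+l,\qquad \delta=k_2y+k_1z+l\hat y+m\hat z.$$

**Theorem 1.** *Let $M\to N$ be an oriented matroid perspective. There is a map $\varphi$ from fourientations to subsets of $E$ with the following properties. Write $I=\hat I(\varphi(O))$, $L=\hat L(\varphi(O))$, $I^s=I\cap O^s$ and $L^s=L\cap O^s$.*

- **(a)** *The map $O\mapsto(\varphi(O),O^o)$ is a bijection onto $2^E\times2^E$, and $\varphi(O)\setminus O^o=O^b$.*
- **(b)** *$I\setminus O^b=\mathcal I(O)$ and $L\setminus O^u=\mathcal L(O)$.*
- **(c)** *$\varphi(O)$ contains $I^+\cup L^-$ and is disjoint from $I^-\cup L^+$.*
- **(d)** *Active partitions are preserved: $\lambda_O=\lambda_{\varphi(O),O^o}$.*
- **(e)** *If $t\in(I\cup L)\cap O^o$, the part containing $t$ lies in $O^o$. Reversing this part leaves $\lambda_O$ unchanged and replaces $\varphi(O)$ by $\varphi(O)\triangle\{t\}$.*

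*Moreover,*
$$\begin{aligned}&\alpha^{r(M)}\beta^{\,n-r(M)}\,T_{M\to N}\Big(\frac\gamma\alpha,\frac\delta\beta,\frac\beta\alpha\Big)\\
&\quad=\sum_O k_1^{|O^o\cap\varphi(O)|}k_2^{|O^o\setminus\varphi(O)|}l^{|O^u|}m^{|O^b|}\,x^{|I^+|}w^{|I^-|}\hat x^{|I^b|}\hat w^{|I^u|}\,y^{|L^+|}z^{|L^-|}\hat y^{|L^u|}\hat z^{|L^b|}.\end{aligned}\tag{1}$$

This solves the problem in [BHT, Remark 5.7]. Parts (d) and (e) are new for fourientations of graphs as well. When $k_1=k_2$ and $\hat x=\hat y=1$, the right side of (1) depends only on $\mathcal I$ and $\mathcal L$, and all three arguments of $T_{M\to N}$ remain free.

For a basis $B$, let $Z(B,e)$ be the signed fundamental circuit of $e$ if $e\notin B$, and the signed fundamental cocircuit of $e$ if $e\in B$. We normalize it to be positive at $e$.

**Theorem 2.** *Let $M=N$, let $O$ be a fourientation, and let $\tau=\tau(O)$. There is exactly one basis $B=B(O)$ such that for every $e\in E$, with $Z=Z(B,e)$:*

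- **(i)** *if $e\notin B$, then $\lambda_O(f)\le\lambda_O(e)$ for all $f\in\underline Z$;*
- **(ii)** *if $e$ is not the least element of its part, and $f$ is the least element of $\underline Z$ in that part, then $Z_e\tau_e=-Z_f\tau_f$.*

*For the map $\varphi$ constructed in Theorem 1,*
$$I=\{e\in B:e=\min Z(B,e)\},\qquad L=\{e\notin B:e=\min Z(B,e)\},$$
$$\varphi(O)=\big(B\setminus(I^-\cup I^u)\big)\cup L^-\cup L^b.\tag{2}$$

Thus every statistic in (1) has a description without recursion. In particular, $I^b$ is the set of bioriented internally active elements of $B(O)$, and $L^u$ is the set of unoriented externally active ones. On orientations, $\varphi$ is the refined active bijection of [GL2].

Corollary 9 gives a recursion-free map for all perspectives of the form $K\setminus Q\to K/Q$, including all real-realizable ones. For the remaining perspectives, our map uses a recursion on the single part $\lambda_O^{-1}(0)$.

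The definitions of $T_{M\to N}$, $\mathcal I$ and $\mathcal L$ make sense for any two oriented matroids on $E$. The hypothesis of Theorem 1 cannot be weakened.

**Theorem 3.** *Suppose $M\to N$ is not a perspective. Then, after a suitable reordering of $E$ and a simultaneous reorientation of $M$ and $N$, formula (1) fails for every choice of $\varphi,I,L$ satisfying (b).*

The strategy of cutting an object into minors with one active element each is due to Gioan and Las Vergnas. Sections 2 and 3 reprove the known ingredients in the form we need. The new decomposition is in Section 4.

## 2. Preliminaries

A sign vector $X$ *conforms* to $Y$ if $X_e\in\{0,Y_e\}$ for all $e$. The composition $X\circ Y$ equals $X$ on $\underline X$ and $Y$ elsewhere. We use these standard facts about an oriented matroid $K$ [BLSWZ, Chapters 3, 4 and 7]. Covectors of $K$ are vectors of $K^*$, so each fact has a dual.

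- **(F1)** Vectors are closed under negation and composition. Every vector is a composition of circuits conforming to it.
- **(F2)** If $X,X'$ are vectors with $X_e=-X'_e\neq0$, there is a vector $W$ with $W_e=0$ that equals $X\circ X'$ at every element where $X$ and $X'$ do not have opposite nonzero signs.
- **(F3)** For $G\subseteq H$, the vectors of $(K|H)/G$ are the restrictions to $H\setminus G$ of the vectors of $K$ supported in $H$.
- **(F4)** Two sign vectors are *orthogonal* if their supports are disjoint, or if they agree at one common element and disagree at another. The vectors are exactly the sign vectors orthogonal to all covectors.
- **(F5)** Let $\tau$ have no zero entry. Each element lies in a vector conforming to $\tau$ or in a covector conforming to $\tau$, but not both. Hence $\tau$ is a vector if and only if no nonzero covector conforms to it.
- **(F6)** There is a rank-preserving extension of $K$ by one element $\omega$ (a lexicographic extension) in which each cocircuit $Y$ of $K$ extends to a cocircuit with $Y_\omega=Y_{\min Y}$.

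If $M\to N$ is a perspective, so are $N^*\to M^*$ and all simultaneous minors of $M$ and $N$. The word "dually" refers to passing to $N^*\to M^*$, exchanging $u$ and $b$, keeping $\tau$, complementing subsets, and negating $\lambda$.

The next lemma is essentially the subset expansion of [LV13].

**Lemma 4.** *The sets $\hat I(S)$ and $\hat L(S)$ are disjoint, and neither changes when an active element is added to or removed from $S$. Any map $\varphi$ satisfying (a) and (c) satisfies (1).*

*Proof.* Let $e=n$. It is cycle active exactly when it is a loop of $M$, and then it is a loop of $N$. It is cut active exactly when it is a coloop of $N$, and then it is a coloop of $M$. In both cases, deleting and contracting $e$ give the same perspective. The activities of the other elements are those of $S\setminus e$ in the contraction if $e\in S$, and in the deletion if $e\notin S$. The first assertion follows by induction.

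By (a), the right side of (1) is a sum over pairs $(S,A)$. Fix $S$ and sum over $A$. By (a) and (c), the result is a product with the following factor for each element $f$.

| | $f$ not active | $f\in\hat I(S)$ | $f\in\hat L(S)$ |
|---|---|---|---|
| $f\in S$ | $\alpha$ | $k_1x+m\hat x$ | $k_1z+m\hat z$ |
| $f\notin S$ | $\beta$ | $k_2w+l\hat w$ | $k_2y+l\hat y$ |

So the total $\Sigma$ equals $\delta\,\Sigma_{\setminus e}$ if $e$ is a loop of $M$, equals $\gamma\,\Sigma_{\setminus e}$ if $e$ is a coloop of $N$, and equals $\alpha\Sigma_{/e}+\beta\Sigma_{\setminus e}$ otherwise.

With $p=(\gamma-\alpha)/\beta$ and $q=(\delta-\beta)/\alpha$, the left side of (1) is
$$R=\sum_S\alpha^{|S|}\beta^{n-|S|}p^{\,r(N)-r_N(S)}q^{\,|S|-r_M(S)}.$$
The terms with $e\in S$ sum to $\alpha R_{/e}$, times $q$ if $e$ is a loop of $M$. The other terms sum to $\beta R_{\setminus e}$, times $p$ if $e$ is a coloop of $N$. Since $\alpha q+\beta=\delta$ and $\alpha+\beta p=\gamma$, the sums $R$ and $\Sigma$ obey the same recursion. Both equal $1$ when $E$ is empty. ∎

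## 3. Two building blocks

For a perspective $M\to N$ on an ordered set $P$, call a subset *inactive* if it has no active element. Call $\tau\in\{+,-\}^P$ *inactive* if no nonzero vector of $M$ and no nonzero covector of $N$ conforms to it. By (F5), this says that $\tau$ is a covector of $M$ and a vector of $N$.

**Lemma 5** (Las Vergnas [LV77]). *There is a bijection $h$ from inactive sign vectors to inactive subsets.*

*Proof.* We use induction on $|P|$, the empty case being trivial. Let $e=\max P$. If $e$ is a loop of $M$ or a coloop of $N$, both sets are empty. Otherwise the inactive subsets are those of the deletion, together with those of the contraction with $e$ added.

For $\rho\in\{+,-\}^{P\setminus e}$ put
$$a=\{s\in\{+,-\}:(\rho,s)\text{ is a covector of }M\},\qquad c=\{s\in\{+,-\}:(\rho,s)\text{ is a vector of }N\}.$$
Some cocircuit of $M$ contains $e$. So (F1)–(F3) show that $\rho$ is a covector of $M/e$ if and only if $|a|=2$, and a covector of $M\setminus e$ if and only if $a\ne\varnothing$. With the dual statements, this gives:

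- $\rho$ is inactive in the contraction if and only if $|a|=2$ and $c\ne\varnothing$;
- $\rho$ is inactive in the deletion if and only if $a\neq\varnothing$ and $|c|=2$.

We cannot have $a=c=\{s\}$. In that case a nonzero vector of $M$ and a nonzero covector of $N$ would conform to $(\rho,-s)$ but not to $(\rho,s)$. Both would contain $e$, contradicting (F4).

In all other cases, the number $|a\cap c|$ of inactive extensions of $\rho$ equals the number of the two minors in which $\rho$ is inactive. Match the extensions with these minors, sending $+$ to the contraction if there are two, and apply the induction hypothesis. ∎

Now let $K$ be one oriented matroid on a nonempty ordered set $P$, and let $t=\min P$.

Call $\tau\in\{+,-\}^P$ *uniactive* if every nonzero vector or covector of $K$ conforming to $\tau$ contains $t$. By (F5), such a $\tau$ is a vector or a covector, but not both. Accordingly we say it has *cycle type* or *cut type*.

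Call $S\subseteq P$ *uniactive* if no element other than $t$ is active for $S$ in $K\to K$. It has *cycle type* if $t$ is cycle active. Otherwise $t$ is cut active, and $S$ has *cut type*. These notions do not depend on whether $t\in S$.

A basis $B$ is *fully optimal* for $\tau$ if
$$Z_e\tau_e=-Z_f\tau_f\quad\text{for all } e\neq t,\text{ where }Z=Z(B,e)\text{ and }f=\min Z.\tag{3}$$

**Lemma 6** (Gioan–Las Vergnas [GL1]). *Each uniactive $\tau$ has a unique fully optimal basis $\mathrm{opt}(K,\tau)=\mathrm{opt}(K,-\tau)$. It contains $t$ exactly when $\tau$ has cut type. For each sign $s$, the map $\tau\mapsto\mathrm{opt}(K,\tau)\setminus t$ is a type-preserving bijection from the uniactive $\tau$ with $\tau_t=s$ to the uniactive subsets not containing $t$.*

The uniqueness step below follows ideas used for the bijections in [BSY, Di].

*Proof.* For a basis $B$, an element $e$ is active exactly when $e=\min Z(B,e)$. Hence (3) forces $B$ to be uniactive. A uniactive basis contains $t$ exactly when it has cut type.

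Let $S\not\ni t$ be uniactive, and add $t$ if $S$ has cut type. The resulting set contains no cycle active element, and its complement contains no cut active element. So it contains no circuit and meets every cocircuit, and it is a basis. Therefore $B\mapsto B\setminus t$ is a type-preserving bijection from uniactive bases to uniactive subsets not containing $t$.

For a uniactive basis $B$, the equations (3), read in increasing order of $e$, have a unique solution $\tau^B$ with $\tau^B_t=s$. It remains to show that $B\mapsto\tau^B$ is a type-preserving bijection onto the uniactive sign vectors with $\tau_t=s$.

*The vector $\tau^B$ is uniactive of the same type as $B$.* Reorient so that $\tau^B$ is all positive. Then (3) says that the first nonzero entry of $Z(B,e)$ is negative for $e\ne t$. Orthogonality gives
$$Z(B,e)_f=-Z(B,f)_e\qquad(e\notin B,\ f\in B).\tag{4}$$
Compose the fundamental cocircuits $Z(B,f)$ in increasing order of $f\in B$. The resulting covector is positive on $B$. At $e\notin B\cup t$ its entry is $Z(B,f)_e$ with $f=\min Z(B,e)$, which is positive by (4). So it is positive on $P\setminus t$, and also at $t$ if $t\in B$. Dually, some vector is positive on $P\setminus t$, and also at $t$ if $t\notin B$. The claim follows from (F4).

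*Injectivity.* Suppose $B\ne B'$ and $\tau^B=\tau^{B'}$, which we again take all positive. The types agree, so $t\notin B\triangle B'$. In the extension (F6), let $C$ and $C'$ be the fundamental circuits of $\omega$ for $B$ and $B'$, positive at $\omega$. For $f\in B\setminus t$, the extension of $Z(B,f)$ is positive at $f$, negative at $\omega$, and zero on $B\setminus f$. Hence $C_f=+$ by (F4). Likewise $C'$ is positive on $B'\setminus t$.

Eliminate $\omega$ from $C$ and $-C'$. This gives a vector of $K$ that is positive on $B\setminus B'$, negative on $B'\setminus B$, and zero outside $B\cup B'$. Dually, some covector is negative on $B\setminus B'$, positive on $B'\setminus B$, and zero on $B\cap B'$. These two are not orthogonal, a contradiction.

*Surjectivity.* A sign vector or a subset is uniactive exactly when its restriction to $P\setminus t$ is inactive for the perspective $K\setminus t\to K/t$. By Lemma 5, the two sets have the same size. ∎

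## 4. The decomposition

Fix a partition $E=D\sqcup U\sqcup A$. We compare the fourientations having $O^b=D$ and $O^u=U$ with the subsets satisfying $D\subseteq S\subseteq E\setminus U$. There are $2^{|A|}$ of each.

A *layering* is a function $\lambda:E\to\mathbb Z$ such that:

- each nonempty fibre $P_j=\lambda^{-1}(j)$ with $j\neq0$ has least element $|j|$, called its *root*;
- $\lambda(e)=-e$ on $D$, and $\lambda(e)=e$ on $U$.

So $|\lambda(e)|\le e$ for all $e$, and every element that is not a root lies in $A$. We call a part $P_j$ negative or positive according to the sign of $j$. Write $[\lambda\le j]=\{e:\lambda(e)\le j\}$, and similarly for other inequalities. Put
$$M_j=(M|[\lambda\le j])/[\lambda<j],\qquad N_j=(N|[\lambda\le j])/[\lambda<j].$$
Let $K_j=M_j$ for $j<0$, and $K_j=N_j$ for $j>0$.

A sign vector in $\{+,-\}^E$, or a subset of $E$, *fits* $\lambda$ if:

- **(L1)** its restriction to each nonempty $P_j$ with $j\ne0$ is uniactive in $K_j$;
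- **(L2)** if the root of $P_j$ lies in $A$, this restriction has cycle type when $j<0$ and cut type when $j>0$;
- **(L3)** its restriction to $P_0$ is inactive for $M_0\to N_0$.

The *type of a part* is the type of the restriction to it. Parts rooted in $D\cup U$ may have either type. All these notions are self-dual.

**Proposition 7.** *Let $O^b=D$ and $O^u=U$. Then $\lambda_O$ is the unique layering that $\tau=\tau(O)$ fits. The set $\mathcal L(O)$ consists of the roots of the negative parts of cycle type. The set $\mathcal I(O)$ consists of the roots of the positive parts of cut type.*

*Proof. Step 1: $\lambda_O$ is a layering.* If $F_t\ne F_{t+1}$, then $t\in D$ or some potential vector has minimum $t$. Either way $t=\min(F_t\setminus F_{t+1})$. Also, each $t\in D$ lies in $F_t\setminus F_{t+1}$. The dual statements hold too.

*Step 2: $\tau$ fits $\lambda_O$.* Let $X^t$ be a composition of all potential vectors supported in $E_{\ge t}$. It is supported in $F_t$ and equals $\tau$ on $F_t\cap A$.

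Let $j\le0$ and $s=1-j$, so that $[\lambda_O<j]=F_s$. Suppose a nonzero vector $W$ of $M_j$ conforms to $\tau$ and, if $j<0$, avoids the root. Then $\underline W\subseteq A_{\ge s}$. By (F3), $W$ lifts to a vector $\widetilde W$ of $M$ supported in $F_s\cup\underline W$. The vector $X^s\circ\widetilde W$ is supported in $E_{\ge s}\setminus U$ and conforms to $\tau$ on $A$, so it is potential. Hence $\underline W\subseteq F_s$, a contradiction. This proves the conditions on vectors in (L3), and in (L1) for negative parts.

For $j=-t<0$, the restriction of $X^t$ to $P_j$ is a vector of $M_j$. It equals $\tau$ on $P_j\cap A\supseteq P_j\setminus t$. By (F4), no nonzero covector of $M_j$ conforming to $\tau$ avoids $t$. If $t\in A$, this restriction is $\tau|_{P_j}$, which therefore has cycle type. This proves (L1) and (L2) for negative parts. The remaining conditions are dual.

*Step 3: uniqueness.* Let $\tau$ fit a layering $\lambda$, and put $G_t=[\lambda\le-t]$. Then $G_t\subseteq E_{\ge t}\setminus U$ and $G_t\cap D=D_{\ge t}$. We show that $G_t=F_t$.

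By downward induction on $t$, we build a vector $V^t$ of $M$ that is supported in $G_t$ and equals $\tau$ on $G_t\cap A$. Start with $V^{n+1}=0$, and let $V^t=V^{t+1}$ when $P_{-t}$ is empty. Otherwise choose a vector $W$ of $M_{-t}$ that equals $\tau$ on $P_{-t}\cap A$, as follows.

- If the part has cycle type, take $W=\tau|_{P_{-t}}$.
- If it has cut type, then $t\in D$ by (L2). By (L1) and (F5), $\tau|_{P_{-t}\setminus t}$ is a vector of $M_{-t}/t$. Let $W$ be a lift of it.

Lift $W$ to a vector $\widetilde W$ of $M$ supported in $G_t$, and put $V^t=V^{t+1}\circ\widetilde W$. Each $V^t$ is potential, so $G_t\subseteq F_t$. Dually, $[\lambda\ge t]\subseteq F^*_t$.

Now let $X$ be any nonzero potential vector. Let $t=\min X$, and let $j$ be the maximum of $\lambda$ on $\underline X$. Since $[\lambda\ge1]\subseteq F_1^*$ is disjoint from $F_1$, we have $j\le0$. The restriction $X|_{P_j}$ is a nonzero vector of $M_j$ that conforms to $\tau$ except possibly at a root. So $j\neq0$ by (L3), and $X$ contains the root $|j|$ by (L1). Therefore $j\le-t$. As $\lambda(t)\ge-t$, we conclude that
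$$\underline X\subseteq G_t\quad\text{and}\quad\lambda(t)=-t.\tag{5}$$
Hence $F_t\subseteq G_t$ for all $t$. Together with the dual statement, this gives $\lambda=\lambda_O$.

*Step 4: activities.* If $P_{-t}$ has cycle type, then $V^t$ shows that $t\in\mathcal L(O)$. Conversely, let $X$ be potential with $\min X=t$ and $X_t=\tau_t$. By (5), $X|_{P_{-t}}$ is a nonzero vector of $M_{-t}$ conforming to $\tau$. So $P_{-t}$ has cycle type. The statement for $\mathcal I(O)$ is dual. ∎

**Proposition 8.** *Suppose that $D\subseteq S\subseteq E\setminus U$ and that $S$ fits a layering $\lambda$. Then $\lambda=\lambda_{S,A}$. The set $\hat L(S)\setminus U$ consists of the roots of the negative parts of cycle type. The set $\hat I(S)\setminus D$ consists of the roots of the positive parts of cut type.*

*Proof.* For $j<0$, the set $S\cap P_j$ spans $M_j$. Otherwise some cocircuit of $M_j$ avoids $S$, and its minimum is a cut active element outside $S$. By (L1) and (L2) this element is a root lying in $D$, contradicting $D\subseteq S$. By induction on $j$,
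$$[\lambda\le j]\subseteq\mathrm{cl}_M\big(S\cap[\lambda\le j]\big)\qquad(j<0).\tag{6}$$

Fix $1\le t\le e$ and put $G=[\lambda\le-t]$.

*Claim 1. If $e\in G$ and $e$ is not the root of a part of cut type, then $e\in\mathrm{cl}_M(G_{<e}\cup S_{>e})$.*

Let $j=\lambda(e)$. By (L1), $e$ is not cut active for $S\cap P_j$ in $M_j$. This means that
$$e\in\mathrm{cl}_M\big([\lambda<j]\cup(P_j)_{<e}\cup(S\cap P_j)_{>e}\big).$$
By (6), we may replace $[\lambda<j]$ by its intersection with $S$. All three sets then lie in $G_{<e}\cup S_{>e}$.

*Claim 2. If $e\notin U$ and $C$ is a circuit of $M$ with $e\in C\subseteq G_{<e}\cup\{e\}\cup S_{>e}$, then $C\subseteq G$.*

Let $j$ be the maximum of $\lambda$ on $C$, and suppose $j>-t$. Then $C\cap P_j\subseteq\{e\}\cup S_{>e}$. This set is the support of a vector of $M_j$, hence also of a vector of $N_j$. So its minimum $f\ge e$ is cycle active for $S\cap P_j$ in both matroids. By (L3) we have $j\ne0$. By (L1), $f=|j|$ and $P_j$ has cycle type.

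If $j<0$, then $j=-f\le-t$, contrary to assumption. If $j>0$, then (L2) forces the root $f$ to lie in $U$. This is impossible because $f\in\{e\}\cup S$. The claim follows.

For $e\in A$, the two claims and (L2) show that $\lambda(e)\le-t$ if and only if $(C_t)$ holds. Dually, $\lambda(e)\ge t$ if and only if $(C_t^*)$ holds. Induction on $e$ gives $\lambda=\lambda_{S,A}$.

Finally take $t=e$, so that $G_{<e}=\varnothing$. By Claim 1, each root of a negative part of cycle type lies in $\hat L(S)\setminus U$. Conversely, let $e\in\hat L(S)\setminus U$, and choose a circuit $C$ with $e\in C\subseteq\{e\}\cup S_{>e}$. By Claim 2, $C\subseteq[\lambda\le-e]$. So $\lambda(e)=-e$, and $C\cap P_{-e}$ shows that $P_{-e}$ has cycle type. The last statement is dual. ∎

## 5. Proofs of Theorems 1 and 2

**Definition of $\varphi$.** Given $O$, take $\lambda=\lambda_O$ and $\tau=\tau(O)$. Define $S=\varphi(O)$ part by part:

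1. $S\cap P_0=h(\tau|_{P_0})$, where $h$ is the bijection of Lemma 5 for $M_0\to N_0$.
2. On a part $P_j$ with root $t$, the set $S$ agrees with $\mathrm{opt}(K_j,\tau|_{P_j})$ away from $t$.
3. The root $t$ of $P_j$ lies in $S$ exactly when $O_t=b$, or $O_t=+$ and $j>0$, or $O_t=-$ and $j<0$.

*Proof of Theorem 1.* Fix $D,U,A$ and a layering $\lambda$. Let $\mathcal O_\lambda$ be the set of fourientations with $O^b=D$, $O^u=U$ and $\lambda_O=\lambda$. By Proposition 7, these correspond to the sign vectors that fit $\lambda$ and take the prescribed values on $D\cup U$. Let $\mathcal S_\lambda$ be the set of subsets $D\subseteq S\subseteq E\setminus U$ that fit $\lambda$.

Both sets are Cartesian products over the parts of $\lambda$, and $\varphi$ is a bijection on each factor:

- For $P_0$, this is Lemma 5.
- For a part with root $t\in D\cup U$, both $\tau_t$ and the membership of $t$ in $S$ are prescribed. This is Lemma 6.
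- For a part with root $t\in A$, the type is prescribed. Rule 3 matches the two values of $\tau_t$ with the two possible memberships of $t$, and Lemma 6 applies to each.

So $\varphi:\mathcal O_\lambda\to\mathcal S_\lambda$ is a bijection that preserves the type of every part. By Proposition 8, the sets $\mathcal S_\lambda$ are pairwise disjoint. Thus $\varphi$ maps the $2^{|A|}$ fourientations with the given $D,U$ injectively into the $2^{|A|}$ subsets between $D$ and $E\setminus U$. It is therefore bijective, which proves (a).

Comparing Propositions 7 and 8 gives (b) and (d). Rule 3 then gives (c), and Lemma 4 gives (1).

For (e), an oriented active element $t$ is a root in $A$, so its whole part lies in $A$. Negating $\tau$ on this part preserves (L1)–(L3), so $\lambda_O$ is unchanged by Proposition 7. The fully optimal basis of the part is also unchanged. The only change in $\varphi(O)$ is the membership of $t$, by rule 3. ∎

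*Proof of Theorem 2.* Let $\lambda=\lambda_O$. Since $M_0=N_0$, conditions (L3) and (F5) give $P_0=\varnothing$.

Condition (i) says that $B\cap[\lambda\le j]$ spans $[\lambda\le j]$ for every $j$. The bases with this property are exactly the unions $\bigcup_jB_j$, where $B_j$ is a basis of $K_j$.

Let $B$ be such a basis and let $e\in P_j$. If $e\notin B$, then $Z(B,e)$ is supported in $[\lambda\le j]$. If $e\in B$, it is supported in $[\lambda\ge j]$, by (i) and (4). By (F3), its restriction to $P_j$ is in either case the fundamental circuit or cocircuit $Z(B_j,e)$ of $K_j$. So (ii) says that each $B_j$ is fully optimal for $\tau|_{P_j}$. By Proposition 7 and Lemma 6, the unique solution of (i) and (ii) is
$$B=\bigcup_j\mathrm{opt}(K_j,\tau|_{P_j}).$$

The sets $B$ and $S=\varphi(O)$ agree away from the roots, and a root lies in $B$ exactly when its part has cut type. Rule 3, (L2) and Proposition 7 now give $S\setminus B=L^-\cup L^b$ and $B\setminus S=I^-\cup I^u$. This is (2). In particular, $B$ differs from $S$ only in active elements. By Lemma 4, $I=\hat I(B)$ and $L=\hat L(B)$, which are the stated sets. ∎

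**The inverse map.** For $M=N$, we recover $O$ from $(S,A)$ as follows. Put $B=(S\setminus\hat L(S))\cup\hat I(S)$ and $\lambda=\lambda_{S,A}$. The elements outside $A$ are bioriented or unoriented according to their membership in $S$. The roots in $A$ are oriented by rule 3. Every other element $e$, in increasing order, receives its direction from an element $f<e$ by condition (ii).

**Example.** Take the triangle of [BHT, Example 4.1], with circuit $(+,+,-)$. In [BHT, Remark 4.3], the fourientations $(-,b,-)$ and $(+,b,-)$ show that membership of $2$ in $I^b$ depends on the smaller element $1$.

- For $(-,b,-)$, the covector $(-,0,-)$ is potential. We get $\lambda=(1,-2,1)$ and $B=\{1,2\}$. The fundamental cocircuit of $2$ is $\{2,3\}$, so $2\in I^b$.
- For $(+,b,-)$, the vector $(+,+,-)$ is potential. We get $\lambda=(-1,-2,-1)$ and $B=\{2,3\}$. The fundamental cocircuit of $2$ is $\{1,2\}$, so $2\notin I^b$.

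**Corollary 9.** *Suppose $M=K\setminus Q$ and $N=K/Q$ for an oriented matroid $K$ on $Q\sqcup E$. Order $Q$ before $E$, extend $\sigma_u,\sigma_b$ to $Q$, and let $\widetilde O$ be $O$ with all of $Q$ bioriented. Let $\varphi_K$ be the map (2) for $K$. Then $O\mapsto\varphi_K(\widetilde O)\setminus Q$ has all the properties in Theorem 1.*

*Proof.* By (F3), the potential vectors and covectors of $\widetilde O$ supported in $E$ are exactly those of $O$. On $E$, the closure operators of $K$ and $K^*$ induce those of $M$ and $N^*$. Hence $\widetilde O$ and $O$ have the same active elements in $E$ and the same parts rooted in $E$. The same holds for the pairs $(S\cup Q,A)$ and $(S,A)$. So (a)–(e) are inherited from $\varphi_K$, and Lemma 4 gives (1). ∎

This covers every perspective whose vectors are the sign vectors of subspaces $V\subseteq W\subseteq\mathbb R^E$. For $K$, take the sign vectors of the graph of a linear map $W\to\mathbb R^Q$ with kernel $V$. Not every perspective has such a factorization [RG], and Theorem 1 does not require one.

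## 6. Proof of Theorem 3

Put $k_1=k_2=x=y=1$ and $l=m=w=z=0$. Call a sign vector *bad* if its first nonzero entry is negative. Call a fourientation *good* if it has no bad potential vector and no bad potential covector. Let $g(A)$ be the number of good fourientations with $O^o=A$.

By (b), the right side of (1) is $g(E)$. The left side is $T_{M\to N}(1,1,1)$, the number of sets that are independent in $M$ and spanning in $N$. This equals $g(\varnothing)$, because when $O^o=\varnothing$ the potential vectors and covectors are closed under negation.

We claim that $g(A)\ge g(A\setminus e)$ for $e\in A$. As in Lemma 5 and in [BF], fix the states of all elements other than $e$. Let $a$ be the set of directions of $e$ that give no bad potential vector. Let $c$ be the set of directions that give no bad potential covector.

If the state $b$ gives no bad potential vector, then clearly $|a|=2$. If the state $u$ gives none, then $a\neq\varnothing$. Otherwise there would be bad vectors $X,X'$, potential for the two directions, with $X_e=+$ and $X'_e=-$. Neither is positive at the least element of $\underline X\cup\underline{X'}$. Eliminating $e$ by (F2) would then give a bad vector that is potential for the state $u$.

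With the dual statements, we obtain:

- if the state $b$ is good, then $|a|=2$ and $c\ne\varnothing$;
- if the state $u$ is good, then $a\ne\varnothing$ and $|c|=2$.

So at most $|a\cap c|$ of the states $u,b$ are good, while exactly $|a\cap c|$ of the states $+,-$ are good. This proves the claim. The inequality is strict if $a=c=\{+\}$ for some choice of the other states.

Suppose $M\to N$ is not a perspective. By (F4), there are a vector $X$ of $M$ and a covector $Y$ of $N$ that agree on their nonempty common support. Choose $e$ in this common support and make it the least element of $E$. Reorient so that $X$ and $Y$ are negative at $e$ and nonnegative elsewhere. With all other elements in state $+$, we have $a=c=\{+\}$. Hence $g(E)>g(E\setminus e)\ge g(\varnothing)$, and (1) fails. ∎

## 7. Two applications

A fourientation is *cut weird* [BH] if every potential cocircuit contains an oriented element and its least oriented element is positive. In [BHT, Remark 5.5] it is asked how this class relates to activities. It is an activity class once the order is allowed to depend on $O^o$.

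**Corollary 10.** *For every perspective $M\to N$,*
$$\sum_{O\text{ cut weird}}k^{|O^o|}l^{|O^u|}m^{|O^b|}=\sum_{S\text{ spanning in }N}(k+m)^{|S|}(k+l)^{n-|S|}.$$

*Proof.* Fix $A=O^o$ and order $E$ with $A$ first. Then $I^u=\varnothing$ says that no cocircuit of $N$ lies in $O^u$. The condition $I^-=\varnothing$ says that no potential cocircuit has a negative least oriented element. So $O$ is cut weird exactly when $I^-\cup I^u$ is empty.

For $S=\varphi(O)$, this set is $\hat I(S)\setminus S$, which is empty exactly when $S$ spans $N$. Now apply (a) and sum over $A$. ∎

The next corollary extends the main theorem of Bernardi and Fang [BF] from graphs to oriented matroids, with an explicit bijection.

**Corollary 11.** *Let $M=N$. Fix $R'\subseteq R\subseteq E$ and $\rho\in\{+,-\}^R$, and order $E$ with $R$ first. For $A\supseteq R$, let $\mathcal F_A$ be the set of fourientations with $O^o=A$ and $O|_R=\rho$ for which the elements of $R$ lying in potential circuits are exactly those of $R'$. Then $\varphi$ maps $\mathcal F_A$ bijectively onto a family of subsets that does not depend on $A$. In particular, $|\mathcal F_A|$ does not depend on $A$.*

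*Proof.* In the inverse map of Section 5, the values of $\lambda$ and $\tau$ on the initial segment $R$ depend only on $S$, as long as $A\supseteq R$. An element $e\in R$ lies in a potential circuit exactly when $\lambda(e)<0$. So whether the fourientation corresponding to $(S,A)$ belongs to $\mathcal F_A$ depends only on $S$. ∎
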